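# Presburger Functional Synthesis: Denominators and a Characterization of Tractability

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional synthesis turns a logical relation between inputs and outputs into a circuit that computes suitable outputs. For Boolean specifications, it is known exactly when this is possible in polynomial time. For Presburger arithmetic, Akshay et al. (2025) gave sufficient conditions and left a necessary and sufficient one as an open problem. We solve this problem. Up to polynomial overhead, Presburger functional synthesis (PFnS) consists of a finite Boolean synthesis problem and the choice of a common denominator for the affine pieces of a Skolem function. This characterizes both polynomial-time and polynomial-size synthesis for arbitrary quantifier-free formulas. We further show that any superpolynomial lower bound not explained by the denominator would separate NP from P/poly. For conjunctive specifications, we determine the optimal circuit size up to a polynomial, in terms of an explicit lattice invariant and the Boolean complexity of short instances. Finally, we prove that no class of Presburger formulas supporting efficient quantifier elimination captures tractable synthesis.

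## 1 Introduction

A relational specification $\varphi(x,y)$ says which outputs $y$ are acceptable for an input $x$. Functional synthesis asks for a *Skolem function*, which picks an acceptable output whenever one exists. Small implementations need not exist, so a central question is which specifications have them.

For Boolean functional synthesis (BFnS), this question has an exact answer. The general problem is hard under standard assumptions (Akshay et al. 2021). However, a class of specifications admits polynomial-time synthesis precisely when it can be compiled in polynomial time to a normal form called SAUNF (Shah et al. 2021).

Akshay, Balasubramanian, Chakraborty and Zetzsche (2025) began the corresponding study for Presburger arithmetic. They represent Skolem functions by *Presburger circuits* and prove exponential upper and lower bounds. They also introduce a normal form, PSyNF, that suffices for polynomial-time synthesis, and prove an optimality result for one output. They leave a necessary and sufficient condition as an open problem.

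The Boolean theory does not carry over directly, because inputs are unbounded and some specifications have no small circuits although every instance is easy. As an example, suppose that $x$ items must be packed into boxes whose capacity is set by switches $b_1,\dots,b_k$. We want a number $q$ of full boxes that leaves few items over. With auxiliary outputs $y_i$, this is expressed by

$$\mathrm{Div}_k:=\bigwedge_{i=1}^k\big((b_i\ge1\wedge y_i=q)\vee(b_i\le0\wedge y_i=0)\big)\ \wedge\ 0\le x-q-\sum_{i=1}^k2^iy_i\le2^{k+1}.$$

The capacity $z=1+\sum_{b_i\ge1}2^i$ can be any odd number below $2^{k+1}$, and $q=\lfloor x/z\rfloor$ solves each instance. But every Skolem function has slope $1/z$ in $x$, and a common denominator of these slopes has exponentially many bits. Presburger circuits divide only by constants, so they must be exponentially large. We show that denominators and Boolean hardness together account for the entire cost of synthesis.

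**Our contributions.**

1. We *characterize tractable PFnS* for arbitrary quantifier-free formulas.
   - (a) A *frame* is a denominator together with a bound on numerators. Each frame turns $\varphi$ into a finite Boolean specification. A Boolean Skolem circuit for the latter yields a Presburger Skolem circuit for all integer inputs. Conversely, every Presburger Skolem circuit yields a frame and such a Boolean circuit. Both translations take polynomial time (Theorem 4.1).
   - (b) Hence a class admits polynomial-time synthesis if and only if one can compute, in polynomial time, a frame and a SAUNF representation of its Boolean specification. The analogous statement holds for polynomial size (Theorem 4.2).
2. We show that *the denominator is the only arithmetic obstacle*, because numerators can always be made short (Theorem 5.1). Consequently, circuit size is polynomial in $|\varphi|$ and the length of the least denominator, for all $\varphi$, if and only if $\mathsf{NP}\subseteq\mathsf{P/poly}$.
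3. For *conjunctive specifications*, that is, integer programs whose right-hand sides depend on the input, we separate the two costs.
   - (a) The optimal circuit size is polynomially equivalent to $|\varphi|+\log\operatorname{ind}(\varphi)+\beta(\varphi)$. Here $\operatorname{ind}(\varphi)$ is an explicit lattice invariant and $\beta(\varphi)$ is the Boolean complexity of short instances (Theorem 6.1).
   - (b) For several broad classes, including all realizable conjunctive specifications, *every* polynomial-time algorithm for individual instances yields polynomial-time synthesis (Corollary 6.3).
4. We explain the shape of the characterization. Neither PSyNF nor any other class of formulas supporting efficient quantifier elimination captures tractability. Moreover, under a standard assumption, the two costs cannot be separated for general formulas (Section 7).

*Structure.* Section 2 collects preliminaries and Section 3 introduces frames. Section 4 proves the characterization and Section 5 studies denominators. Section 6 treats conjunctive specifications, Section 7 gives the negative results, and Section 8 concludes.

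*Related Work.* Synthesis for linear arithmetic was studied by Kuncak et al. (2010). Representations of Presburger functions by a few basic operations go back to Ibarra and Leininger (1981), and to Blair and Jeroslow (1982) for value functions of integer programs. Finkel and Leroux (2026) describe Presburger functions as piecewise affine. The lower bound of Akshay et al. (2025) uses a doubly exponential period from Haase et al. (2024), and our denominator bound is a version of their argument. Fixing residues of the right-hand side to make an integer program behave linearly also appears in (Eisenbrand and Rothvoss 2025). These works do not determine the circuit size of a given specification.

Our transfer theorem is in the spirit of Fournier and Koiran (1998), who relate lower bounds over $(\mathbb R,+,<)$ to Boolean ones. We adapt the rounding method of Frank and Tardos (1987) so that it preserves constant terms and congruences. It is known that this method needs only additions and comparisons; see (Fischer, Polak and Schmidt 2026). We also use the proximity argument of Cook et al. (1986) and the dyadic rounding of Abdi et al. (2023).

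## 2 Preliminaries

*Presburger arithmetic.* A specification $\varphi(x,y)$ has inputs $x=(x_1,\dots,x_n)$ and outputs $y=(y_1,\dots,y_m)$ ranging over $\mathbb Z$. It is built with $\wedge$ and $\vee$ from *atoms*, which are linear inequalities and possibly negated modulo constraints. Its size $|\varphi|$ counts nodes, variables and the bits of all constants. Throughout, $L\le2^{|\varphi|}$ is the product of its moduli.

If $\varphi(u,v)$ holds for integer vectors $u,v$, then $v$ is a *solution* at $u$, and $u$ is *solvable*. We call $\varphi$ *realizable* if all inputs are solvable, and *conjunctive* if it is a conjunction of atoms. A *solver* for a class of specifications is an ordinary algorithm that takes $\varphi$ and a solvable $u$, in binary, and returns a solution.

The conjunction $\psi$ of all atoms that are true at a solution $(u,v)$ is a *cube* of $\varphi$. It implies $\varphi$. We write its inequalities as $Ay\le Bx+c$. Every integer $v'\equiv v\pmod L$ with $Av'\le Bu+c$ again satisfies $\psi$ at $u$.

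We write $\hat x=(1,x)$, and $\|\cdot\|$ for the largest absolute value of an entry. A matrix, affine form or inequality is *$h$-bounded* if its coefficients are integers of absolute value at most $2^h$. Each occurrence of $\mathrm{poly}$ denotes a fixed polynomial.

*Presburger circuits.* The gates compute integer affine functions, $\max$, $\mathsf{div}_d(a)=\lfloor a/d\rfloor$ for constants $d\ge1$, and $\mathsf E(a,b)$, which is $b$ if $a=0$ and $0$ otherwise. The size of a circuit counts gates, wires and bits of constants. A *Skolem circuit* returns a solution at every solvable input, and PFnS is the task of constructing one. We let $S(\varphi)$ be the least size of a Skolem circuit.

The truth value of $a\ge0$ is $\mathsf E(\max(-a,0),1)$, and the product of a bit $b$ with an integer $a$ is $\mathsf E(1-b,a)$. So a circuit can branch, simulate Boolean circuits, and multiply any integer by one whose binary digits it holds. By comparing, subtracting and doubling, it can obtain the digits of an integer of bounded length, and any prescribed number of digits of $a/\lambda$ when $|a|\le\lambda$. All this takes polynomial size and no division gates. We freely unroll polynomial-time algorithms into Boolean circuits.

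*Polyhedra and lattices.* The first three facts below can be found in (Schrijver 1986).

- **(F1)** The implicit equalities of a rational polyhedron, a relative interior point, and an integer point of a rational affine subspace (if there is one) are computable in polynomial time.
- **(F2)** Let $P\subseteq\mathbb Q^d$ be a pointed polyhedron defined by $\sigma$-bounded inequalities. Each $p\in P$ can be written as $p_0+\sum_j\lambda_jg_j$. Here $p_0\in P$, $\lambda_j\ge0$, the $g_j$ are linearly independent integer recession directions, and $\|p_0\|,\|g_j\|\le2^{\mathrm{poly}(d+\sigma)}$. For cones, $p_0=0$. This decomposition is computable in polynomial time from $p$ and the inequalities.
- **(F3)** For a cube $\psi$, the set $\Pi_\psi$ of all $x\in\mathbb Q^n$ at which $Ay\le Bx+c$ has a rational solution is defined by $\mathrm{poly}(|\varphi|)$-bounded inequalities. Its recession cone consists of those $w$ for which
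$$P_w:=\{z\in\mathbb Q^m: Az\le Bw\}$$
is nonempty. At each $x\in\Pi_\psi$ there is a *basic* rational solution $D\hat x/\delta$. Here $D$ is $\mathrm{poly}(|\varphi|)$-bounded, and $\delta$ is $1$ or the absolute value of a nonzero subdeterminant of $A$.
- **(F4)** Given $\theta\in\mathbb Q^n$ and $0<\varepsilon<1$, one can find in polynomial time an integer $1\le d\le2^{n^2}\varepsilon^{-n}$ and $g\in\mathbb Z^n$ with $\|d\theta-g\|\le\varepsilon$ (Lenstra, Lenstra and Lovász 1982).
- **(F5)** In a coset of a lattice of rank $n$, one can find in polynomial time a vector whose Euclidean norm is within a factor $2^{n/2}$ of the minimum (Babai 1986).

We need two known results in the following form. They are due to Cook et al. (1986) and Abdi et al. (2023), respectively.

**Lemma 2.1.** *There is $\Gamma=2^{\mathrm{poly}(|\varphi|)}$ with the following property. Given a solution $v$ of a cube $\psi$ at $u$ and a rational $y^*$ with $Ay^*\le Bu+c$, one can compute in polynomial time a solution $v'$ of $\psi$ at $u$ with $\|v'-y^*\|\le\Gamma$.*

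*Proof.* Consider the pointed cone of all $g$ such that each entry of $(g,Ag)$ is zero or has the sign of the corresponding entry of $(y^*-v,A(y^*-v))$. Write $y^*-v=\sum_j\lambda_jg_j$ by (F2), and let $v'=v+\sum_jL\lfloor\lambda_j/L\rfloor g_j$. Then $v'\equiv v\pmod L$, and each entry of $Av'$ lies between those of $Av$ and $Ay^*$. Finally, $\|v'-y^*\|\le L\sum_j\|g_j\|$. ∎

**Lemma 2.2.** *Let $R\subseteq\mathbb Q^d$ be a polyhedron given by a system of size $\sigma$, and suppose its affine hull $\operatorname{aff}R$ meets $\frac1M\mathbb Z^d$. For some $\kappa_0=\mathrm{poly}(\sigma)$, one can compute in polynomial time a point of $R\cap\frac1{2^{\kappa_0}M}\mathbb Z^d$ of norm at most $2^{\kappa_0}$.*

*Proof.* Compute a relative interior point $p$ and integer vectors $g_j$ spanning the direction space of $\operatorname{aff}R$, all of size $\mathrm{poly}(\sigma)$. Compute $p_0\in\operatorname{aff}R\cap\frac1M\mathbb Z^d$. Write $p=p_0+\sum_j\alpha_jg_j$ and round each $\alpha_j$ to a multiple of $2^{-\kappa_0}$. This moves $p$ inside $\operatorname{aff}R$ by at most $2^{\mathrm{poly}(\sigma)-\kappa_0}$. Every inequality that is not an implicit equality has slack at least $2^{-\mathrm{poly}(\sigma)}$ at $p$, so a large enough $\kappa_0$ works. ∎

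## 3 Frames and Denominators

**Definition 3.1.** Let $1\le M\le2^h$. A solution $v$ at $u$ is an *$(M,h)$-solution* if $Mv=D\hat u$ for some $h$-bounded matrix $D$, called a *witness*. The pair $(M,h)$ is a *frame* for $\varphi$ if every solvable input has an $(M,h)$-solution. We call $M$ a *denominator* of $\varphi$ if $(M,h)$ is a frame for some $h$, and write $\operatorname{den}(\varphi)$ for the least denominator.

Thus $M$ is a denominator if some Skolem function is assembled from finitely many affine maps with coefficients in $\frac1M\mathbb Z$. No condition is placed on how the pieces are selected. In algorithms, $M$ is written in binary and $h$ in unary.

**Lemma 3.2.** *Let $C$ be a Skolem circuit of size $s$, and let $M$ be the product of the divisors of its division gates. At each solvable $u$, the value $C(u)$ is an $(M,2s)$-solution, and a witness is computable in polynomial time from $C$ and $u$. In particular, $\log\operatorname{den}(\varphi)\le S(\varphi)$.*

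*Proof.* Fix $u$. In topological order, assign to each gate an affine form whose value at $u$ is the value of the gate. An affine gate combines the forms of its arguments. A $\max$ or $\mathsf E$ gate takes one of them, or zero. A gate $\mathsf{div}_d$ with argument $\ell$ takes $(\ell-\rho)/d$, where $\rho=\ell(u)\bmod d$.

The product of the divisors seen so far is a common denominator of all coefficients. Consider the maximum of $1$ and the $\ell_1$-norms of the forms seen so far. An affine gate with $b$ bits multiplies it by at most $2^b$, and a division gate by at most $2$. So all coefficients are at most $2^s$ in absolute value, and $M\le2^s$. These bounds also show that the computation takes polynomial time. ∎

Write $u\sim_{h,Q}u'$ if $u\equiv u'\pmod Q$ and every $h$-bounded affine form has the same sign ($-$, $0$ or $+$) at $u$ and $u'$.

**Lemma 3.3.** *Let $u\sim_{h+|\varphi|,\,ML}u'$. A witness of an $(M,h)$-solution at $u$ is also one at $u'$. The same holds for solutions of any cube of $\varphi$.*

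*Proof.* The vectors $D\hat u/M$ and $D\hat u'/M$ differ by an element of $L\mathbb Z^m$. So the second is integral, and all modulo atoms keep their truth values. Substituting $y=D\hat x/M$ in an inequality and multiplying by $M$ gives an $(h+|\varphi|)$-bounded inequality in $x$. Hence the inequalities keep their truth values too. ∎

The next lemma is a variant of (Haase et al. 2024, Prop. 4.1). It implies that denominators exist, since $(2^{h_0})!$ is one.

**Lemma 3.4.** *There is $h_0=\mathrm{poly}(|\varphi|)$ such that any cube with a solution at $u$ has a $(\delta,h_0)$-solution at $u$ for some $\delta\le2^{h_0}$.*

*Proof.* Apply Lemma 2.1 to a basic solution $y^*=D\hat u/\delta$, and add the integer vector $\delta(v'-y^*)$ to the first column of $D$. ∎

## 4 Characterizing Tractable Synthesis for General Formulas

Given $\varphi$, $M$ and $h$, we define a Boolean specification $\varphi[M,h]$.

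- Its inputs are the bits of a vector $u$ with $\|u\|\le2^N$. The polynomial $N=\mathrm{poly}(|\varphi|+h)$ is fixed in Step I below.
- Its outputs are the bits of an $h$-bounded matrix $D$.
- It holds if $D\hat u/M$ is integral and is a solution at $u$.

It can be written as a Boolean circuit in polynomial time. We let its description include $\varphi$, $M$ and $h$.

**Main results.** The first result transfers synthesis in both directions.

**Theorem 4.1.**

1. *From $\varphi$ and a Skolem circuit of size $s$, one can compute in polynomial time a frame $(M,2s)$ and a Boolean Skolem circuit for $\varphi[M,2s]$.*
2. *Let $(M,h)$ be a frame, and let $G$ be a Boolean circuit that returns an $(M,h)$-solution at every solvable $u$ with $\|u\|\le2^N$. From $\varphi$, $M$, $h$ and $G$, one can compute a Skolem circuit for $\varphi$ in polynomial time. It has only $n$ division gates, each applied directly to an input.*

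For a frame $(M,h)$, every Boolean Skolem circuit for $\varphi[M,h]$ provides such a $G$. The second result is the characterization.

**Theorem 4.2.** *For every class $\mathcal C$ of specifications, the following are equivalent.*

- *(a) PFnS is solvable in polynomial time on $\mathcal C$.*
- *(b) From $\varphi\in\mathcal C$ one can compute a pair $(M,h)$ in polynomial time, and $\mathcal C$ has a polynomial-time solver that always returns $(M,h)$-solutions.*
- *(c) From $\varphi\in\mathcal C$ one can compute in polynomial time a frame $(M,h)$ and a SAUNF circuit equivalent to $\varphi[M,h]$.*

*Likewise, $\mathcal C$ has polynomial-size Skolem circuits if and only if every $\varphi\in\mathcal C$ has a frame $(M,h)$ for which both $h$ and the size of some SAUNF circuit for $\varphi[M,h]$ are polynomial in $|\varphi|$.*

Part 1 of Theorem 4.1 is Lemma 3.2, unrolled into a Boolean circuit. We prove part 2 in three steps.

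**Step I: Compressing the input.** The circuit first replaces its input by a short vector that no witness can distinguish from it.

**Lemma 4.3.** *Given $n$, $h$ and $Q$, one can construct in time $\mathrm{poly}(n+h+\log Q)$ a Presburger circuit that maps each $x\in\mathbb Z^n$ to the binary encoding of some $u\sim_{h,Q}x$. Its only division gates compute $\mathsf{div}_Q(x_i)$.*

*Proof.* Compute $q$ and $r$ with $x=r+Qq$ and $0\le r_i<Q$. An $h$-bounded form in $x$ becomes a form $a_0+a\cdot q$ with integer coefficients of absolute value at most $H=(n+1)Q2^h$. It suffices to find the digits of an integer vector $q'$ at which all forms with such coefficients have the same sign as at $q$. We then output $r+Qq'$. Put

$$\varepsilon=\frac1{4nH},\qquad d_*=2^{n^2}(2/\varepsilon)^n,\qquad T=2Hd_*^{\,n}.$$

Start with $\rho_1=q$. While $\lambda_i=\|\rho_i\|$ exceeds $T$, perform the following round. Approximate $\rho_i/\lambda_i$ to within $\varepsilon/(2d_*)$ by long division. Apply (F4) with accuracy $\varepsilon/2$ to the approximation. This gives the digits of $1\le d_i\le d_*$ and $g_i\in\mathbb Z^n$ such that

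$$\rho_{i+1}:=d_i\rho_i-\lambda_ig_i\quad\text{satisfies}\quad\|\rho_{i+1}\|\le\varepsilon\lambda_i.$$

The circuit can compute $\rho_{i+1}$ because it holds the digits of $d_i$ and $g_i$.

If a coordinate of $\rho_i$ is $0$ or $\pm\lambda_i$, then that coordinate of $\rho_{i+1}$ is a multiple of $\lambda_i$, and hence zero. So the support shrinks, and the loop ends after $k\le n$ rounds. We unroll it $n$ times. Since $\|\rho_{k+1}\|\le T$, the circuit can obtain the digits of $\rho_{k+1}$.

Let $e_i=d_1\cdots d_i$. Consider a form as above, and suppose $i$ is the first index with $a\cdot g_i\ne0$. Then

$$e_i(a_0+a\cdot q)=\lambda_i\,(a\cdot g_i)+a\cdot\rho_{i+1}+e_ia_0.$$

The last two terms have absolute values at most $\lambda_i/4$ and $T/2<\lambda_i/2$. Thus the form has the sign of $a\cdot g_i$ at $q$.

The affine subspace $W=\rho_{k+1}/e_k+\operatorname{span}(g_1,\dots,g_k)$ contains $q$, and the circuit holds its description in binary. Using (F1), a Boolean subcircuit finds an integer point $q^0\in W$. It returns

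$$q'=q^0+\sum_{i=1}^kR^{\,k+1-i}g_i,\qquad R=1+(n+1)H\max\big(1,\|q^0\|,\|g_1\|,\dots,\|g_k\|\big).$$

If some $a\cdot g_i$ is nonzero, the first such value determines the sign of the form at $q'$, as it does at $q$. Otherwise, the form is constant on $W$, which contains both $q$ and $q'$. ∎

We apply the lemma with parameters $h+n+|\varphi|$ and $Q=ML$. We fix $N=\mathrm{poly}(|\varphi|+h)$ to bound the length of its output $u$.

**Step II: Recovering a witness.** Run $G$ on $u$ to obtain $v$, and suppose $v$ is an $(M,h)$-solution. The integer vectors $a$ with $a\cdot\hat u=Mv_i$ form a coset of a lattice of rank $n$. This coset is explicit, because the first entry of $\hat u$ is $1$. It contains the $i$-th row of a witness, whose Euclidean norm is at most $2^h\sqrt{n+1}$. By (F5), we can compute an element of norm at most $2^{h+n}$. Doing so for all $i$ gives an $(h+n)$-bounded witness $D$ at $u$.

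**Step III: Applying the witness to the original input.** Write $D=(d\mid D')$, where $d$ is the first column. With $x=r+MLq$ as in Step I,

$$\frac{D\hat x}M=\frac{d+D'r}M+L\,D'q.$$

A Boolean subcircuit computes the first summand. The second is computed from $q$ and the digits of $LD'$. The circuit outputs their sum.

*Proof of Theorem 4.1(2).* The construction takes polynomial time, and it divides only in Step I. Let $x$ be solvable. It has an $(M,h)$-solution, so $u$ is solvable by Lemma 3.3. Therefore $G$ returns an $(M,h)$-solution, and Step II finds an $(h+n)$-bounded witness at $u$. By Lemma 3.3 again, this is a witness at $x$. So Step III outputs a solution at $x$. ∎

*Proof of Theorem 4.2.* For (a)⇒(b), evaluate the synthesized circuit and use Lemma 3.2. For (b)⇒(a), note that $(M,h)$ is a frame, unroll the solver, and apply Theorem 4.1(2).

Shah et al. (2021) prove that a class of Boolean circuits admits polynomial-time synthesis if and only if it compiles to SAUNF in polynomial time. They also prove that it has polynomial-size Skolem circuits if and only if it has polynomial-size SAUNF equivalents. Applied to the specifications $\varphi[M,h]$ and combined with Theorem 4.1, this gives (a)⇔(c) and the last statement. ∎

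*Remark 4.4.* Being a frame is itself a finite condition. Suppose $x$ is solvable but has no $(M,h)$-solution. Take $\delta$ from Lemma 3.4 and compress $x$ with parameters $\max(h,h_0)+|\varphi|$ and $\delta ML$. By Lemma 3.3, the result is a counterexample of polynomial length. So recognizing frames is in $\Pi_2^p$.

## 5 The Denominator Is the Only Arithmetic Obstacle

A frame has two parameters, and $h$ could conceivably be far larger than $\log M$. We show that this is never necessary. For a sufficiently large polynomial $\kappa=\kappa(|\varphi|)$, put

$$M^+=2^\kappa M,\qquad h_M=2\kappa+\lceil\log M\rceil.$$

**Theorem 5.1.** *If $M$ is a denominator of $\varphi$, then $(M^+,h_M)$ is a frame for $\varphi$.*

**Corollary 5.2.** *The bound $S(\varphi)\le\mathrm{poly}(|\varphi|+\log\operatorname{den}(\varphi))$ holds for all $\varphi$ if and only if $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

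Since $\log\operatorname{den}(\varphi)\le S(\varphi)$ always holds, no other method can prove superpolynomially stronger lower bounds without separating NP from P/poly.

**Ingredient I: Decomposing an input.** Let $\psi$ be a cube. A *decomposition* of $u$ for $\psi$ is an identity

$$u=u_0+\sum_{j=1}^k\lambda_jr_j,\qquad\lambda_1\ge\dots\ge\lambda_k\ge0,$$

where $u_0\in\Pi_\psi$, the $r_j$ are linearly independent integer vectors with $P_{r_j}\ne\emptyset$, and $\|u_0\|,\|r_j\|\le2^{\mathrm{poly}(|\varphi|)}$. The polynomial here is the larger of those supplied by our two uses of (F2) below. It does not depend on $\kappa$.

Put $w_j=r_1+\dots+r_j$. The decomposition *lifts with denominator $M$* if some $Z_0\in\frac1M\mathbb Z^{m\times n}$ satisfies $Z_0w_j\in\operatorname{aff}P_{w_j}$ for all $j$. The entries of $Z_0$ may be arbitrarily large.

**Ingredient II: Straightening a solution.** A lift lets us replace any solution by one with a short witness.

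**Lemma 5.3.** *Given $M$, a solution $v$ of $\psi$ at $u$, and a decomposition of $u$ that lifts with denominator $M$, one can compute in polynomial time an $(M^+,h_M)$-solution of $\psi$ at $u$.*

*Proof.* Consider the polyhedron of matrices

$$\mathcal R=\{Z\in\mathbb Q^{m\times n}: AZw_j\le Bw_j\text{ for all }j\}.$$

Its description has size $\mathrm{poly}(|\varphi|)$. The $w_j$ are independent, so the linear map $Z\mapsto(Zw_1,\dots,Zw_k)$ is surjective. The set $\mathcal R$ is the preimage of the nonempty set $\prod_jP_{w_j}$. Hence $\operatorname{aff}\mathcal R$ is the preimage of $\prod_j\operatorname{aff}P_{w_j}$, and it contains $Z_0$. Lemma 2.2 gives $Z\in\mathcal R$ with $M^+Z$ integral and $\|Z\|\le2^{\mathrm{poly}(|\varphi|)}$.

With $\lambda_{k+1}=0$, we have $u-u_0=\sum_j(\lambda_j-\lambda_{j+1})w_j$. The coefficients are nonnegative, so $AZ(u-u_0)\le B(u-u_0)$. Let $v_0$ be a basic solution at $u_0$. Then $y^*=v_0+Z(u-u_0)$ satisfies $Ay^*\le Bu+c$. Lemma 2.1 gives a solution $v'$ with $\|v'-y^*\|\le\Gamma$. The vector

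$$d=v'-Zu=(v'-y^*)+v_0-Zu_0$$

has norm at most $2^{\mathrm{poly}(|\varphi|)}$, and $M^+d$ is integral. For large enough $\kappa$, the matrix $M^+(d\mid Z)$ is an $h_M$-bounded witness for $v'$. ∎

*Proof of Theorem 5.1.* Let $(M,h)$ be a frame and let $u$ be solvable. The idea is to move $u$ far away along separated scales, and to read off a lift from the witness used there.

Choose $h_1=\mathrm{poly}(|\varphi|)$ with $h_1\ge h_0+|\varphi|$ such that every $\Pi_\psi$ is defined by $h_1$-bounded inequalities. Put $Q=L\cdot(2^{h_0})!$. By Lemmas 3.3 and 3.4, inputs related by $\sim_{h_1,Q}$ are solvable for the same cubes.

Let $X$ be the polyhedron defined by all $h_1$-bounded inequalities that hold at $u$. It is pointed, since it lies in an orthant. By (F2), write $u=u_0+\sum_j\lambda_jr_j$ in $X$, with the $\lambda_j$ in decreasing order. For $T\in\mathbb N$, let

$$u_T=u+Q\sum_{j=1}^kT^{\,k+1-j}r_j.$$

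Adding recession directions of $X$ to $u$ changes the sign of no $h_1$-bounded form. Thus $u_T\sim_{h_1,Q}u$, and $u_T$ is solvable. There are finitely many cubes and finitely many $h$-bounded matrices. So there are a cube $\psi$ and a matrix $D$ such that $D\hat u_T/M$ is a solution of $\psi$ at $u_T$ for infinitely many $T$.

It follows that $\psi$ has a solution at $u$. In particular $u\in\Pi_\psi$, and so $X\subseteq\Pi_\psi$. Our expression for $u$ is therefore a decomposition for $\psi$.

Let $Z_0$ be the linear part of $D/M$, and put $s_j=Br_j-AZ_0r_j$. The slack vector of the solution at $u_T$ is a constant plus $Q\sum_jT^{k+1-j}s_j$. It is nonnegative for infinitely many $T$. Hence, in each coordinate, the first nonzero value among $s_1,\dots,s_k$, if any, is positive.

Fix $j$, choose points $z_l\in P_{r_l}$, and consider the polynomial curve

$$z(\varepsilon)=\sum_{l\le j}\big((1-\varepsilon^l)z_l+\varepsilon^lZ_0r_l\big).$$

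For all sufficiently small $\varepsilon>0$,

$$Bw_j-Az(\varepsilon)=\sum_{l\le j}(1-\varepsilon^l)(Br_l-Az_l)+\sum_{l\le j}\varepsilon^ls_l\ \ge\ 0.$$

So $z(\varepsilon)\in P_{w_j}$ for infinitely many $\varepsilon$, and the whole curve lies in $\operatorname{aff}P_{w_j}$. This includes $z(1)=Z_0w_j$. The decomposition thus lifts with denominator $M$, and Lemma 5.3 gives an $(M^+,h_M)$-solution at $u$. ∎

*Proof of Corollary 5.2.* All Boolean specifications have polynomial-size Skolem circuits if and only if $\mathsf{NP}\subseteq\mathsf{P/poly}$ (Akshay et al. 2021; 2025, Section 4). Under this inclusion, Theorems 5.1 and 4.1(2) give the bound.

Conversely, read a Boolean formula as a Presburger formula by replacing the literals $p$ and $\neg p$ with $p\ge1$ and $p\le0$. The result has denominator $1$, since outputs in $\{0,1\}$ suffice. The bound then gives polynomial-size Presburger circuits, and evaluating them on $0/1$ inputs gives Boolean ones. ∎

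## 6 An Explicit Characterization for Conjunctive Formulas

In Theorem 4.2, the solver must respect the frame. For conjunctive formulas, we now remove this requirement and identify the denominator.

**The index.** Let $\psi$ be a cube and let $w\in\mathbb Z^n$ satisfy $P_w\ne\emptyset$. If $I$ is the set of implicit equalities of $P_w$, then $\operatorname{aff}P_w=\{z:A_Iz=B_Iw\}$. This space meets $\frac1d\mathbb Z^m$ exactly when $dB_Iw\in A_I\mathbb Z^m$. The positive $d$ with this property are the multiples of one number $\nu_\psi(w)$. We define

$$\operatorname{ind}(\varphi)=\operatorname{lcm}\{\nu_\psi(w):\psi\text{ a cube of }\varphi,\ w\in\mathbb Z^n,\ P_w\ne\emptyset\}.$$

A basic solution shows that each $\nu_\psi(w)$ is $1$ or divides a nonzero subdeterminant of $A$. So the index is finite. A satisfiable conjunctive formula is its own only cube, and its index then depends only on $A$ and $B$. An unsatisfiable formula has index $1$.

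Let $\beta(\varphi)$ be the least size of a Boolean circuit that returns a solution at every solvable $u$ with $\|u\|\le2^{N_0}$. The polynomial $N_0=\mathrm{poly}(|\varphi|)$ is fixed in Step III below.

**Main results about the index.**

**Theorem 6.1.** *Let $\varphi$ be conjunctive.*

1. *$\operatorname{ind}(\varphi)$ divides every denominator, and $2^\kappa\operatorname{ind}(\varphi)$ is a denominator.*
2. *Each of $|\varphi|+S(\varphi)$ and $|\varphi|+\log\operatorname{ind}(\varphi)+\beta(\varphi)$ is bounded by a fixed polynomial in the other.*
3. *A class of conjunctive specifications admits polynomial-time synthesis if and only if it has a polynomial-time solver and a positive multiple of the index is computable in polynomial time.*

One direction holds for all formulas.

**Theorem 6.2.** *Suppose a class of specifications has a polynomial-time solver and a positive multiple of the index is computable in polynomial time. Then the class admits polynomial-time synthesis.*

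**Corollary 6.3.** *Polynomial-time synthesis is equivalent to the existence of a polynomial-time solver for every class of:*

1. *realizable conjunctive specifications;*
2. *specifications with one output and arbitrary modulo constraints;*
3. *specifications in which the matrix of output coefficients of the inequalities has all subdeterminants bounded in absolute value by a fixed polynomial in $|\varphi|$.*

For instance, the scheduling example of Akshay et al. (2025) falls under item 3. Its matrix consists of difference constraints, bounds and one row $(1,\dots,n)$, so its subdeterminants are $O(n^2)$. Each instance is a minimum-cost assignment of items to even time slots. Hence it admits polynomial-time synthesis.

The condition on the index in Theorem 6.1 cannot be dropped.

**Proposition 6.4.** *There are conjunctive specifications $\chi_k$ of size $O(k^2)$ that have a polynomial-time solver and satisfy $S(\chi_k)=\Omega(2^k)$.*

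We prove the two theorems in three steps.

**Step I: The index is necessary.** Let $\varphi$ be conjunctive, with a solution $v$ at $u$, and let $M$ be a denominator. Take $w\in\mathbb Z^n$ and $z\in P_w$. Choose a positive multiple $t$ of $L$ with $tz\in L\mathbb Z^m$. Then $v+Ttz$ is a solution at $u+Ttw$ for every $T\in\mathbb N$.

A single witness $D$ with denominator $M$ serves infinitely many of these inputs. Let $Z_0$ be the linear part of $D/M$. Letting $T\to\infty$ in the inequalities gives $AZ_0w\le Bw$. So $P_w$ meets $\frac1M\mathbb Z^m$, and $\nu_\varphi(w)$ divides $M$. Hence $\operatorname{ind}(\varphi)$ divides $M$.

**Step II: The index is sufficient.**

**Lemma 6.5.** *Given any specification $\varphi$, a positive multiple $M$ of $\operatorname{ind}(\varphi)$, and a solution $v$ at $u$, one can compute an $(M^+,h_M)$-solution at $u$ in polynomial time.*

*Proof.* Let $\psi$ be the cube at $(u,v)$. Intersect $\{(x,y):Ay\le Bx+c\}$ with a closed orthant containing $(u,v)$. By (F2),

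$$(u,v)=(u_0,v_0)+\sum_j\lambda_j(r_j,z_j),\qquad z_j\in P_{r_j}.$$

By Carathéodory's theorem, we can rewrite $u-u_0$ in polynomial time as a nonnegative combination of linearly independent vectors among the $r_j$. Sorting the coefficients gives a decomposition of $u$. By Lemma 5.3, it remains to show that it lifts with denominator $M$.

Write $I(w)$ for the set of implicit equalities of a nonempty $P_w$. If $P_{w'}$ and $P_{w-\varepsilon w'}$ are nonempty for some $\varepsilon>0$, then $\varepsilon P_{w'}+P_{w-\varepsilon w'}\subseteq P_w$, and so $I(w)\subseteq I(w')$. Put $I_j=I(w_j)$. It follows that $I_1\supseteq\dots\supseteq I_k$. It also follows that $I(w)=I_j$ for every combination $w$ of $r_1,\dots,r_j$ with strictly positive coefficients.

Let $V_j=\operatorname{span}(r_1,\dots,r_j)$ and $b\in V_j\cap\mathbb Z^n$. For a large integer $T$, both $b+Tw_j$ and $Tw_j$ are integral and are strictly positive combinations of $r_1,\dots,r_j$. Their values of $\nu_\psi$ divide $M$. Subtracting the corresponding points shows that

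$$A_{I_j}z=B_{I_j}b\quad\text{has a solution }z\in\tfrac1M\mathbb Z^m.$$

Choose a basis $b_1,\dots,b_n$ of $\mathbb Z^n$ such that $b_1,\dots,b_j$ span $V_j$ for each $j\le k$. Define $Z_0b_j$ to be such a solution for $b=b_j$ if $j\le k$, and zero otherwise. Then $MZ_0$ is integral. Since $I_j\subseteq I_l$ for $l\le j$, the maps $A_{I_j}Z_0$ and $B_{I_j}$ agree on $V_j$. In particular, $Z_0w_j\in\operatorname{aff}P_{w_j}$. ∎

**Step III: Short inputs suffice.** For conjunctive $\varphi$, we reduce solving at any solvable $u$, in polynomial time, to solving at a short input.

Compute a rational $y^*$ with $Ay^*\le Bu+c$. Using (F2) as above, write $(u,y^*)=(u_0,v_0)+\sum_j\lambda_j(r_j,z_j)$. Put $\Theta=2^{|\varphi|}\Gamma$, and let $t_j$ be the largest multiple of $L$ that is at most $\max(0,\lambda_j-\Theta)$. Set

$$u'=u-\sum_jt_jr_j=u_0+\sum_j(\lambda_j-t_j)r_j.$$

Since $0\le\lambda_j-t_j\le\Theta+L$, we have $\|u'\|\le2^{N_0}$ for a polynomial $N_0$. If $v'$ is a solution at $u'$, then $v'+\sum_jt_jz_j$ is a solution at $u$. It remains to see that $u'$ is solvable.

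By Lemma 2.1, there is a solution $v$ at $u$ with $\|v-y^*\|\le\Gamma$. We claim that $v-\sum_jt_jz_j$ is a solution at $u'$. The modulo atoms are unaffected, so consider an inequality.

- If its entry in $Br_j-Az_j$ is zero whenever $t_j>0$, its slack is unchanged.
- Otherwise, this entry is at least $1$ for some $j$ with $t_j>0$, and then $\lambda_j-t_j\ge\Theta$. So the slack at $(u',y^*-\sum_jt_jz_j)$ is at least $\Theta$. Replacing $y^*$ by $v$ lowers it by at most $2^{|\varphi|}\Gamma=\Theta$.

This proves the claim.

*Proof of Theorems 6.1 and 6.2.* Composing a solver with Lemma 6.5 gives condition (b) of Theorem 4.2. This proves Theorem 6.2 and the "if" direction of item 3. The "only if" direction follows from Lemma 3.2 and Step I. Item 1 follows from Step I and Lemma 6.5.

For item 2, Lemma 3.2 and Step I give $\log\operatorname{ind}(\varphi)\le S(\varphi)$ and $\beta(\varphi)\le\mathrm{poly}(|\varphi|+S(\varphi))$. Conversely, take $M=\operatorname{ind}(\varphi)$ and a Boolean circuit of size $\beta(\varphi)$. Step III and Lemma 6.5 turn it into a circuit $G$ for the frame $(M^+,h_M)$, of size $\mathrm{poly}(|\varphi|+\log M+\beta(\varphi))$. Now apply Theorem 4.1(2). ∎

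*Proof of Corollary 6.3.* Synthesis always yields a solver, so it suffices to compute a multiple of the index.

In case 1, we have $\Pi_\varphi=\mathbb Q^n$. Compute a point of $P_w$ for each of the $2n$ signed unit vectors $w$, and let $M$ be a common denominator of these points. By adding them, we see that $P_w$ meets $\frac1M\mathbb Z^m$ for every integer $w$.

In case 2, take the product of the absolute values of the nonzero output coefficients. In case 3, take $p!$, where $p$ is the bound on the subdeterminants. ∎

*Proof of Proposition 6.4.* The inputs of $\chi_k$ are $x,a_i,b_i$ and its outputs are $q,y_i,t_i$, for $1\le i\le k$. Its constraints are

$$0\le y_i\le q,\quad y_i\le a_i,\quad q-y_i\le b_i,\quad t_i\le a_i,\quad t_i\le b_i,\quad\Big|q+\sum_i2^iy_i-x\Big|\le2^k\sum_it_i.$$

Let $w$ set $x=1$ and each $(a_i,b_i)$ to $(1,0)$ or $(0,1)$. Then $P_w$ is a single point, with $q=1/z$ for $z=1+\sum_i2^ia_i$. So every odd number below $2^{k+1}$ divides the index. By Chebyshev's bound, their least common multiple is $2^{\Omega(2^k)}$. This gives the lower bound.

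At a solvable input, all $a_i,b_i$ are nonnegative, and we may set $t_i=\min(a_i,b_i)$. Put $\tau=2^k\sum_it_i$. For $0\le q\le\min_i(a_i+b_i)$, each $y_i$ ranges over $[\max(0,q-b_i),\min(q,a_i)]$. The resulting minimum $\mathrm{lo}(q)$ and maximum $\mathrm{hi}(q)$ of $q+\sum_i2^iy_i$ both increase with $q$.

If $\tau=0$, these two values coincide. Otherwise $\tau\ge2^k$, and raising the $y_i$ in order, one unit at a time, leads from $\mathrm{lo}(q)$ to $\mathrm{hi}(q)$ in steps of at most $2^k$. In both cases, $q$ extends to a solution exactly when $\mathrm{lo}(q)-\tau\le x\le\mathrm{hi}(q)+\tau$. One binary search finds $q$, and a second finds the $y_i$. ∎

## 7 Limits of Simpler Characterizations

**Normal forms with quantifier elimination.** PSyNF allows all but one of the outputs to be eliminated without increasing the size of the formula. We show that forms of this kind miss some very easy specifications. Let

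$$\eta_n:=\bigwedge_{i=1}^n(-y_i\le x_i\le y_i)\ \wedge\ \sum_{i=1}^ny_i\le x_0.$$

It has the Skolem circuit $y_i=\max(x_i,-x_i)$.

**Proposition 7.1.** *Every quantifier-free formula defining the solvable inputs of $\eta_n$ has at least $2^n$ atoms. Every PSyNF formula with the same solvable inputs has size $2^{\Omega(n)}$, even if it uses additional outputs.*

*Proof.* The solvable inputs are those with $\sum_i|x_i|\le x_0$. We claim that, for each $s\in\{\pm1\}^n$, some inequality in a defining formula has linear part proportional to $x_0-\sum_is_ix_i$.

Suppose this fails for $s$. Then there is an integer point $p$ with $s_ip_i>0$ for all $i\ge1$ and $p_0=\sum_is_ip_i$ at which no nonzero linear part vanishes. Let $Q$ be the product of the moduli. For large $T$, the points $Tp$ and $Tp-(Q,0,\dots,0)$ satisfy the same atoms, but only the first is solvable. This proves the claim.

For a PSyNF formula of size $\ell$, eliminating all but one output leaves at most $\ell$ atoms. Eliminating the last output by the method of Cooper (1972) produces inequalities with $O(\ell^2)$ distinct linear parts, up to scaling. By the claim, $\ell=\Omega(2^{n/2})$. ∎

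So no class of Presburger formulas with polynomial-size elimination of the outputs can play the role that SAUNF plays in the Boolean case.

**Separating the two costs.** For general formulas, the solutions that are easy to find may differ from those with a short denominator. We determine exactly when this matters.

**Proposition 7.2.** *The following are equivalent.*

- *(a) A class has polynomial-size Skolem circuits whenever $\log\operatorname{den}(\varphi)$ is polynomial in $|\varphi|$ and solutions at $N$-bit inputs are computed by Boolean circuits of size polynomial in $|\varphi|+N$.*
- *(b) All realizable Boolean specifications have polynomial-size Skolem circuits.*

Statement (b) is false if, for example, there are one-way permutations secure against polynomial-size circuits. In that case, the requirement in Theorem 4.2 that the solver respect the frame cannot be dropped.

*Proof.* Assume (b). Theorem 5.1 gives a frame $(M,h)$ with polynomial $h$. Let $G_0$ be a polynomial-size circuit that solves $\varphi$ for $\|u\|\le2^N$. The Boolean specification "$G_0(u)$ is not a solution, or $\varphi[M,h](u,D)$" is realizable. Its Skolem circuits are Skolem circuits for $\varphi[M,h]$, so Theorem 4.1 gives (a).

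Assume (a). Let $\theta(e,o)$ be a realizable Boolean formula of size $k$, read as a Presburger formula as in Corollary 5.2. Put $\varphi=\theta\vee\mathrm{Div}_k$, on disjoint variables. The first disjunct gives $\operatorname{den}(\varphi)=1$, and the second gives a polynomial-time solver. So $\varphi$ has a Skolem circuit of size $s=\mathrm{poly}(k)$, with a frame $(M,2s)$ as in Lemma 3.2.

For large $k$, some odd $z<2^{k+1}$ does not divide $M$. Fix the switches to $0/1$ values encoding $z$. On any input with $0/1$ values for $e$, the output $q$ satisfies $Mq=\alpha x+\gamma$, where $\alpha,\gamma$ are integers and $|\gamma|\le(2k+1)2^{2s}$. If the output satisfies $\mathrm{Div}_k$, then $0\le x-zq\le2^{k+1}$, and hence

$$|x|\le|(M-z\alpha)x|\le2^{k+1}(M+|\gamma|).$$

Fix $x$ to a number with $\mathrm{poly}(k)$ bits that exceeds this bound for all such $\gamma$. The circuit must then satisfy $\theta$ for every $e$. Evaluating it gives a polynomial-size Boolean Skolem circuit. ∎

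## 8 Discussion and Conclusion

Presburger synthesis is tractable exactly when a short denominator is available and an associated finite Boolean problem is tractable. The Boolean condition is unavoidable, since BFnS is a special case with denominator $1$. The arithmetic condition concerns a single integer, which for conjunctive formulas is the index up to a power of two. In particular, any Boolean synthesis procedure can be applied to Presburger specifications once a frame is known.

Our polynomial overheads are large, mainly because lattice reduction is simulated inside the circuit, and we make no claim of practicality. It would be useful to find cheaper compression circuits for structured specifications. We also leave open the complexity of computing the index or a nearly minimal denominator. Finally, gates that divide by a variable would change the role of denominators, and a corresponding characterization for such circuits remains to be found.
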